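# Delayed Self-Synchronization of Chaotic Flows with Arbitrarily Small Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chaotic flow can be made to repeat a stretch of its own past by a single-delay feedback of arbitrarily small amplitude. We give one feedback law, the same for all delays $T$. For controllable analytic flows and all large $T$, it makes almost every trajectory of a mixing attractor converge to an orbit of period $T+\tau$, where the lag $\tau$ is fixed. On a hyperbolic set the limit is exponentially stable, reproduces the segment stored in the delay line, and needs a residual control of order at most $1/T$. At least $e^{hT}$ stable orbits coexist, where $h$ is the topological entropy. Controllability is verified for the CO$_2$ laser model in which delayed self-synchronization was found.

PACS numbers: 05.45.Gg, 05.45.Xt, 42.65.Sf.

The control of chaos by small perturbations goes back to Ott, Grebogi and Yorke [1]. Pyragas [2] removed the need for a reference signal by feeding back a delayed output, but long and strongly unstable orbits are largely beyond his method [3]. Rigorous advances have since covered orbits born in subcritical Hopf bifurcations [4] and long orbits near a resonant heteroclinic cycle [5]. Sieber [6] proved that extended delayed feedback can stabilize any generic periodic orbit. These results are local, with the gain designed for the target and the delay matched to its period.

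Arecchi, Meucci, Allaria, Di Garbo and Tsimring [7] observed something different. In a laser with homoclinic chaos, a weak feedback with a long, untuned delay makes the erratic spike train repeat, with a period slightly above the delay. The threshold is independent of the delay. They called this delayed self-synchronization (DSS). Their evidence was experimental and numerical, and the simulated pattern drifted slowly.

In this paper we prove that a suitably designed feedback produces DSS in a general class of flows, with true convergence and arbitrarily small amplitude. No saddle focus is needed. We also show that on hyperbolic sets the stored pattern is kept forever, and we count the patterns that can be stored. The price is that the feedback is nonlinear and uses the state and a model of the flow. The model is integrated only over the fixed time $\tau$, however long the orbit.

Symbolic control also realizes long orbits with small inputs, but the itinerary must be supplied from outside [8]. Delayed loops are known to be multistable [9], and exponentially many patterns occur for a phase oscillator with pulsed feedback [10]. Here the patterns are those of the free chaotic system, and the loop records them by itself. Our law is a minimum-energy receding-horizon control [11] aimed at the delayed state. Using the previous cycle as a terminal condition, so that the cost does not increase, is an idea from learning predictive control [12,13]. The closest work, Ref. [13], starts from a given periodic trajectory and assumes convergence when it characterizes the limit. Capture, convergence, stability and estimates uniform in the delay are what we add.

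Consider
$$\dot x=f(x)+Bu,\qquad x\in\mathbb R^n,\tag{1}$$
with $B$ a constant matrix, possibly a single column. Let $\phi^t$ be the free flow and $\Phi_t=D\phi^t$. We assume:

**(A)** $f$ is real analytic, and $X$ is a compact, invariant, asymptotically stable set of the free flow.

**(B)** Along each free trajectory in $X$, the equation $\dot\psi=-Df(x)^{\top}\psi$ has no nonzero solution with $B^{\top}\psi\equiv0$.

Condition (B) is linear controllability. By analyticity it makes the Gramian
$$W_\sigma(x)=\int_0^\sigma\Phi_s(x)^{-1}BB^{\top}\Phi_s(x)^{-\top}ds$$
positive definite on $X$ for all $\sigma>0$. Fix any $\tau>0$. A small sublevel set $K$ of a smooth Lyapunov function for $X$ [14] is a compact neighborhood of $X$ on which $W_{\tau/2}>0$. It is forward invariant for all inputs with $|u|\le u_0$, if $u_0$ is small. Below, $C$ and $c$ denote positive constants independent of the delay, of the threshold $\delta$ and of the solution. Constants $C_T,c_T$ may depend on the delay and on the limiting orbit.

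An *extremal* is a solution of
$$\dot q=f(q)+BB^{\top}\psi,\qquad \dot\psi=-Df(q)^{\top}\psi .\tag{2}$$
It solves (1) with $u=B^{\top}\psi$ and conserves $H=\psi\cdot f(q)+\frac12|B^{\top}\psi|^2$. Let $\mathcal H^s$ be the flow of (2) and $Q_s$ its first component. Then $\partial_\psi Q_\sigma(x,0)=\Phi_\sigma W_\sigma$ is invertible. By the inverse function theorem there are $a,b>0$ such that $Q_\sigma(x,\cdot)$ maps $|\psi|<a$ diffeomorphically onto a set containing $|y-\phi^\sigma x|<b$. The map is analytic and bi-Lipschitz, uniformly for $x$ near $K$ and $\sigma\in[\tau/2,\tau]$. We take $a$ so small that $|u|\le u_0$ on these extremals.

Call the resulting extremal from $x$ to $y$ a *bridge*. Let $\Psi_\sigma(x,y)$ and $\Psi^+_\sigma(x,y)$ be its initial and final values of $\psi$, and let $S_\sigma(x,y)=\frac12\int|u|^2$ be its cost. Since $S_\sigma=\frac12\Psi_\sigma^{\top}W_\sigma\Psi_\sigma+O(|\Psi_\sigma|^3)$,
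$$S_\sigma\asymp|\Psi_\sigma|^2\asymp|y-\phi^\sigma x|^2 .\tag{3}$$
The feedback is
$$u(t)=B^{\top}\Psi_\tau\big(x(t),x(t-T)\big).\tag{4}$$
The system runs freely from $t=0$ and fills the delay line. A switch turns on (4) at the first time $t_*\ge T$ at which $S_\tau(x(t),x(t-T))$ is defined and at most $\delta$. Throughout, $P=T+\tau$.

**Theorem 1 (locking).** *Assume (A) and (B). There is $\delta_0>0$ such that the following hold for $0<\delta\le\delta_0$ and delays $T\ge\tau$.*

*(a) Suppose a free trajectory in $K$ closes the switch. Then the switching condition holds at all later times, and $|x(t)-q(t)|\to0$ for a $P$-periodic solution $q$ of (1), (4). For $t\ge t_*$,*
$$|u(t)|\le C\sqrt\delta,\qquad\int_{t-T}^t|u|^2\le2\delta,\qquad\int_{t_*-T}^\infty|x(s+P)-x(s)|^2ds\le C\delta .\tag{5}$$

*(b) For each free trajectory in $K$, the delays for which it closes the switch form a set with bounded gaps.*

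*(c) Let $\mu$ be a mixing invariant probability measure on $X$. For every large $T$, $\mu$-almost every trajectory closes the switch. The waiting time stays bounded in probability:*
$$\lim_{M\to\infty}\ \limsup_{T\to\infty}\ \mu\{t_*-T>M\}=0 .$$

We call $q$ *exponentially stable* if there is $\nu>0$ such that each continuous history within a small distance $\eta$ of $q$ gives $|x(t)-q(t+t_0)|\le C_T\eta e^{-\nu t}$ for some $t_0$. We say that $q$ *follows* a closed orbit $p$ of period $L$ within $\eta$ if $|q(t)-p(s(t))|\le\eta$ for a continuous increasing $s$ with $s(t+P)=s(t)+L$.

**Theorem 2 (storage).** *Assume (A) and (B). Let $\Lambda\subset X$ be a compact, transitive, locally maximal hyperbolic set without equilibria, with topological entropy $h>0$. There are $\delta_0,T_0>0$ such that the following hold for $0<\delta\le\delta_0$ and $T\ge T_0$.*

*(a) Each closed orbit $p\subset\Lambda$ with a period $L$ satisfying $(L-P)^2\le c\delta P$ is followed within $C|L-P|/P$ by an exponentially stable $P$-periodic solution $q_p$ of (1), (4). On it $|u|\le C|L-P|/P$.*

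*(b) If a free trajectory in $\Lambda$ closes the switch, its limit $q$ is one of these solutions. On it $|u|\le C\sqrt\delta/T$, and for some $t_0$,*
$$|q(t+t_0)-x(t)|\le C\sqrt\delta\qquad(t_*-T\le t\le t_*).$$

*(c) For $T\ge T_1(\delta)$, at least $e^{hT}$ distinct exponentially stable orbits coexist.*

Thus the error in the stored signal, timing included, does not accumulate along the segment. The suspended horseshoes of Shilnikov chaos [15] are examples of $\Lambda$. When the delay is tuned, hyperbolicity is unnecessary.

**Theorem 3 (tuned delay).** *Assume (A) and (B). Let $p\subset X$ be a closed orbit of period $P\ge2\tau$ whose Floquet multiplier $1$ is geometrically simple. For $T=P-\tau$, it is an exponentially stable solution of (1), (4), with $u=0$.*

The number, signs and sizes of the unstable multipliers are unrestricted.

We now check the hypotheses for the laser model of Ref. [7], with the scalar input at the place where the delayed signal entered there:
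$$\begin{aligned}
\dot x_1&=k_0x_1(x_2-1-k_1\sin^2x_6),\\
\dot x_2&=-\gamma_1x_2-2k_0x_1x_2+gx_3+x_4+p_0,\\
\dot x_3&=-\gamma_1x_3+gx_2+x_5+p_0,\\
\dot x_4&=-\gamma_2x_4+zx_2+gx_5+zp_0,\\
\dot x_5&=-\gamma_2x_5+zx_3+gx_4+zp_0,\\
\dot x_6&=-\beta\,[x_6+b_0-r(x_1+u)].
\end{aligned}\tag{6}$$
The parameters are $k_0=28.57$, $k_1=4.55$, $\gamma_1=10.06$, $\gamma_2=1.06$, $g=0.05$, $p_0=0.016$, $z=10$, $r=70$, $b_0=0.173$, $\beta=0.42$.

**Proposition.** *The free system (6) has a compact global attractor $X$ in the region $x_1,\dots,x_5>0$, and (A), (B) hold.*

*Proof.* The region and its closure are forward invariant. The sum $\Sigma=2x_1+x_2+\dots+x_5$ obeys $\dot\Sigma\le-0.01\Sigma+22p_0$. So all solutions enter a fixed bounded set, and the pump terms keep $x_2,\dots,x_5$ away from zero.

On the face $x_1=0$, all solutions tend to a state with $x_2=1.6$ and $x_6=-b_0$. There the growth rate of $x_1$ is at least $k_0(0.6-k_1b_0^2)>0$. An invariant face of a dissipative system is uniformly repelling if this rate is positive on its limit sets [16]. Hence a compact subset of the open region absorbs every trajectory in it, which gives $X$ and (A).

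For (B), let $\psi_6\equiv0$. The equation for $\psi_6$ gives $\psi_1x_1\sin2x_6\equiv0$. By analyticity, either $\psi_1\equiv0$ or $\sin2x_6\equiv0$.

In the second case $x_6$ is a constant multiple of $\pi/2$, so $x_1\ge b_0/r$ and $x_2\ge1$ are constant. The only bounded solution of the stable linear equations for $x_2,\dots,x_5$ is then the steady one:
$$x_2=1.6-2k_0\chi x_1x_2,\qquad\chi=\frac12\sum_\pm\frac{\gamma_2\pm g}{(\gamma_1\pm g)(\gamma_2\pm g)-z}>5 .$$
This gives $x_2<0.9$, a contradiction.

So $\psi_1\equiv0$, and its equation gives $\psi_2\equiv0$. The equation for $\psi_2$ gives $g\psi_3+z\psi_4=0$. With $\mathcal D=d/dt-\gamma_2$, the remaining equations are
$$\mathcal D\psi_3=9\psi_3-z\psi_5,\qquad \mathcal D\psi_4=-g\psi_5,\qquad \mathcal D\psi_5=-\psi_3-g\psi_4 .$$
Applying $\mathcal D$ twice to the relation yields first $9\psi_3=2z\psi_5$ and then $(81/2+2z-2g^2)\psi_3=0$. Hence $\psi\equiv0$. ∎

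Two copies of the equations for $x_2,\dots,x_6$, driven by the same $x_1\ge0$ and $u$, converge at rate at least $0.01$. The state needed in (4) is therefore determined by the past intensity and input.

To first order, (4) reads $u=B^{\top}W_\tau^{-1}\Phi_\tau^{-1}[x(t-T)-\phi^\tau x(t)]$. This is a Pyragas-type difference in which the present state is replaced by its forecast. Forecasts are also used in prediction-based control [17], but there they extend over at least a whole period.

The mechanism is as follows. The history on $[t-T,t]$ and the bridge from $x(t)$ back to $x(t-T)$ form a closed controlled loop $\ell_t$ of duration $P$. Its cost is
$$V(t)=S_\tau\big(x(t),x(t-T)\big)+\tfrac12\int_{t-T}^t|u|^2 .\tag{7}$$
The feedback lowers this cost. The delay line thus performs in real time a loop relaxation of the kind used to compute periodic orbits [18].

We need one identity. Let $(q,\psi)$ be an extremal and $(x,u)$ any solution of (1) on the same interval. Differentiating $\psi\cdot(x-q)$ gives
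$$\begin{aligned}\tfrac12\!\int|u|^2-\tfrac12\!\int|B^{\top}\psi|^2={}&\big[\psi\cdot(x-q)\big]+\tfrac12\!\int|u-B^{\top}\psi|^2\\&-\int\psi\cdot\big(f(x)-f(q)-Df(q)(x-q)\big),\end{aligned}\tag{8}$$
where the bracket is the boundary term. Applied to neighboring bridges, (8) gives
$$\partial_xS_\sigma=-\Psi_\sigma,\qquad\partial_yS_\sigma=\Psi_\sigma^+ .\tag{9}$$
If a path in $K$ has the endpoints and duration of a bridge, Gronwall's inequality bounds the last integral in (8) by $Ca\int|u-B^{\top}\psi|^2$. With $a$ chosen small, bridges therefore minimize the cost among such paths.

Call a history on $[t_*-T,t_*]$ *admissible* if it solves (1) in $K$ with piecewise continuous $|u|\le C\sqrt\delta$, and $V(t_*)\le\delta$. A free history that closes the switch is admissible. Let $\psi(t)$ and $\psi^+(t)$ be $\Psi_\tau$ and $\Psi^+_\tau$ at $(x(t),x(t-T))$, and put
$$\zeta=(x,\psi),\qquad R(t)=u(t-T)-B^{\top}\psi^+(t).$$

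**Lemma 1.** *An admissible history extends under (4) to all $t\ge t_*$, and $\dot V=-\frac12|R|^2$ almost everywhere. For $0\le s\le\tau$,*
$$|\zeta(t+s)-\mathcal H^s\zeta(t)|\le C\int_t^{t+s}|R| .\tag{10}$$

*Proof.* Write $y=x(t-T)$ and $u_T=u(t-T)$. By (9),
$$\begin{aligned}\dot V&=-\psi\cdot\big(f(x)+BB^{\top}\psi\big)+\psi^+\!\cdot\big(f(y)+Bu_T\big)+\tfrac12|B^{\top}\psi|^2-\tfrac12|u_T|^2\\&=H(y,\psi^+)-H(x,\psi)-\tfrac12|R|^2 .\end{aligned}$$
The two values of $H$ agree. Hence $S_\tau\le V\le\delta$. By (3), the solution stays in a compact part of the domain of (4), with $|u|\le C\sqrt\delta$, and so exists for all time.

The first equation of (2) holds along $\zeta$. Thus $\dot\zeta$ differs from the vector field of (2) by a term $(0,\omega)$. Differentiating $Q_\tau(\zeta(t))=x(t-T)$ gives $\partial_\psi Q_\tau\,\omega=BR$. So $|\omega|\le C|R|$, and Gronwall's inequality gives (10). ∎

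Since $\mathcal H^\tau\zeta(t)=(x(t-T),\psi^+(t))$, we have in particular
$$|x(t+\tau)-x(t-T)|+|\psi(t+\tau)-\psi^+(t)|\le C\int_t^{t+\tau}|R| .\tag{11}$$
Together with $\int_{t_*}^\infty|R|^2\le2\delta$, this proves (5).

These bounds still allow a slow, endless drift. To exclude it we compare $V$ with an analytic function of finitely many variables. Let $N=\lceil T/\tau\rceil$ and $\sigma=T/N\in[\tau/2,\tau]$. Define
$$A(Y)=\sum_{i=0}^{N-1}S_\sigma(y_i,y_{i+1})+S_\tau(y_N,y_0),\qquad Y=(y_0,\dots,y_N).$$
Let $Y(t)$ have components $x(s_i)$, where $s_i=t-T+i\sigma$. It stays in a compact subset of the domain of $A$.

**Lemma 2.** *Let $t\ge t_*+T$ and $\rho^2=\int_{t-T}^{t+\tau}|R|^2$. Then*
$$0\le V(t)-A(Y(t))\le C_T\rho^2,\qquad|\nabla A(Y(t))|\le C_T\rho .\tag{12}$$

*Proof.* By (10), $Q_\sigma(\zeta(s_i))$ is within $C\rho$ of $x(s_{i+1})$. The bi-Lipschitz property and (10) then put the $i$-th bridge, including its $\psi$, within $C\rho$ of $\zeta$ on $[s_i,s_{i+1}]$. Minimality of bridges and (8) give the first estimate.

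By (9), $\partial A/\partial y_i$ is the jump of $\psi$ between the two bridges meeting at $y_i$. For $1\le i\le N$, both values are within $C\rho$ of $\psi(s_i)$. For $i=0$, the jump is $\psi(t+\tau)-\psi(t-T)+O(\rho)$, by (11). These two terms are the values of $\Psi_\tau$ at
$$\big(x(t+\tau),x(t+\tau-T)\big)\quad\text{and}\quad\big(x(t-T),x(t-2T)\big).$$
By (11) at times $t$ and $t-T$, these points are within $C\rho$ of each other. ∎

*Proof of Theorem 1.* (a) We treat any admissible history. Let $V_\infty=\lim V$, and set
$$v_k=V(t_*+kP)-V_\infty,\qquad\rho_k^2=2(v_k-v_{k+1}),\qquad Y_k=Y(t_*+T+kP).$$
Then $\rho_k$ is the quantity $\rho$ of Lemma 2 at $Y_k$. Hence $A(Y_k)\to V_\infty$, and
$$v_k\le|A(Y_k)-V_\infty|+C_T\rho_k^2,\qquad|\nabla A(Y_k)|\le C_T\rho_k .\tag{13}$$
Łojasiewicz's inequality [19] states that, for analytic $A$, one has $|A-V_\infty|^\theta\le C_T|\nabla A|$ near any compact part of the level set $A=V_\infty$, for some $\theta\in[\frac12,1)$. So $v_k^\theta\le C_T\rho_k$ for large $k$. The standard concavity argument [20] now gives, when $\rho_k>0$,
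$$\rho_k=\frac{2(v_k-v_{k+1})}{\rho_k}\le C_T\frac{v_k-v_{k+1}}{v_k^\theta}\le C_T\big(v_k^{1-\theta}-v_{k+1}^{1-\theta}\big).$$
Thus $\sum\rho_k<\infty$.

By (11), consecutive periods of $x$ differ uniformly by at most $C(\rho_k+\rho_{k+1})$. Therefore $x(\cdot+kP)$ converges uniformly to a $P$-periodic solution $q$. Passing to the limit in (10) shows that $q$ is a closed extremal, of cost $V_\infty$.

(b) By (3), the switch closes if the free trajectory visits a point $y$ with $|\phi^Py-y|<c\sqrt\delta$. Its $\omega$-limit set contains a minimal set. By Birkhoff's recurrence theorem, a point $y$ of that set satisfies this inequality for a set of $P$ with bounded gaps. The inequality is open in $y$, and the trajectory comes arbitrarily close to $y$.

(c) Let $O=\{S_\tau<\delta\}\subset X\times X$. This set is open and contains $(x,\phi^\tau x)$ for $x\in\operatorname{supp}\mu$, so $(\mu\times\mu)(O)>0$. Let $O_M$ be the open set of pairs that visit $O$ under the product flow within time $M$. The product flow is ergodic, so $(\mu\times\mu)(O_M)\to1$.

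By mixing, the law of $(\phi^Ty,y)$ converges weakly to $\mu\times\mu$. Hence
$$\liminf_{T\to\infty}\mu\{t_*-T\le M\}\ge(\mu\times\mu)(O_M),$$
which gives the stated limit. For the same reason, $\{y:(\phi^Ty,y)\in O\}$ has positive measure for all large $T$. By ergodicity, almost every trajectory visits it. ∎

**Lemma 3.** *Let $q$ be a $P$-periodic extremal in the interior of $K$, with $|\psi|<a$ and cost $A_*<\delta$. Let $\Gamma$ be the curve traced by its nodes $Y(t)$. If*
$$A(Y)-A_*\ge c_T\operatorname{dist}(Y,\Gamma)^2\tag{14}$$
*near $\Gamma$, then $q$ is an exponentially stable solution of (1), (4).*

*Proof.* Each arc of $q$ of duration $\sigma$ or $\tau$ is a bridge. So $q$ solves (1), (4), and $\nabla A=0$ on $\Gamma$. Let $d$ be the displacement of $Y$ from a nearest point of $\Gamma$. Taylor's formula and (14) give
$$\nabla A\cdot d=2(A-A_*)+O(|d|^3)\ge A-A_* .$$
Using (14) again, $A-A_*\le C_T|\nabla A|^2$ near $\Gamma$.

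Start at $t=0$ from a history within $\eta$ of $q$. On $[0,T]$, the solution and its input stay within $C_T\eta$ of those of $q$. Apply (8) to the closed loop $\ell_T$. The boundary terms cancel, so $V(T)\le A_*+C_T\eta^2<\delta$ for small $\eta$, and the history is admissible with $t_*=T$.

Since $A(Y(t))\le V(t)\le V(T)$, continuity and (14) keep $Y(t)$ within $C_T\eta$ of $\Gamma$ for all $t\ge T$. In particular $V\ge A_*$. Define $v_k$ with $A_*$ in place of $V_\infty$. Then (13) still holds, and gives
$$0\le v_k\le C_T\rho_k^2=2C_T(v_k-v_{k+1}).$$
Hence $\rho_k\le C_T\eta\kappa^k$ with $\kappa<1$. By (11), the solution converges exponentially to a closed extremal of cost $A_*$. Its nodes lie on $\Gamma$ by (14), so it is a translate of $q$. ∎

*Proof of Theorem 3.* The orbit $p$ is an extremal with $\psi=0$ and $A_*=0$. By (3), $A\asymp|G|^2$, where $G(Y)$ lists the mismatches $y_{i+1}-\phi^\sigma y_i$ and $y_0-\phi^\tau y_N$. On $\Gamma$ we have $G=0$, and $\ker DG$ corresponds to the $P$-periodic solutions of the variational equation. By hypothesis this kernel is the tangent line to $\Gamma$. Hence $|G|\ge c_T\operatorname{dist}(Y,\Gamma)$ near $\Gamma$, and Lemma 3 applies. ∎

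*Proof of Theorem 2.* We use three standard facts about $\Lambda$ [21,22].

- *Closing.* Given $\eta>0$, if $y\in\Lambda$, $P$ is large and $|\phi^Py-y|$ is below a bound independent of $P$, there is a closed orbit $p\subset\Lambda$ with a period $L$ such that $|L-P|<\eta$ and $|\phi^ty-p(t)|<\eta$ on $[0,P]$.
- *Expansivity.* Two orbits in $\Lambda$ that stay within a fixed small distance, after a continuous change of time, coincide.
- *Counting.* The number $\pi(t)$ of closed orbits of least period at most $t$ satisfies $\pi(t)\asymp e^{ht}/t$ for large $t$.

*Step 1: loops near a closed orbit.* Let $p\subset\Lambda$ have a large period $L$. Choose an $L$-periodic orthonormal normal frame $\mathsf N(s)$ with $|\mathsf N'|\le C$, by parallel transport followed by a uniform rotation that closes the frame. Use the tube coordinates $x=p(s)+\mathsf N(s)w$. They are local coordinates on a radius independent of $p$. With $s$ as the independent variable, (1) becomes
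$$w'=\mathsf M(s)w+F(s,w,u),\qquad t'=1+\alpha(s,w,u).$$
Here $F$, $\partial_wF$ and $\alpha$ vanish at $w=u=0$, and derivatives in $(w,u)$ are bounded independently of $p$.

By hyperbolicity, $w'=\mathsf Mw$ has a Green function bounded by $Ce^{-c|s-s'|}$. Its solution operator $\mathcal G$ is therefore bounded, uniformly in $p$, in the norms $\|\cdot\|_j$ of $L^j(\mathbb R/L\mathbb Z)$, $j=1,2,\infty$.

By contraction there are $u_1,w_1>0$, independent of $p$, with the following property. For $\|u\|_\infty<u_1$, the equation $w=\mathcal GF(\cdot,w,u)$ has a unique solution $w[u]$ with $\|w\|_\infty\le w_1$, and it depends smoothly on $u$. Thus loops winding once around the tube are parametrized, up to a time shift, by their inputs $u(s)$.

The operator $(I-\mathcal G\,\partial_wF)^{-1}$ is uniformly bounded in all three norms. Differentiating the fixed point equation twice and using the Cauchy–Schwarz inequality gives
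$$\|w\|_j\le C\|u\|_j,\qquad\|Dw\,v\|_j\le C\|v\|_j,\qquad\|D^2w(v,v)\|_1\le C\|v\|_2^2 .\tag{15}$$
The same bounds hold for $\alpha[u]=\alpha(\cdot,w[u],u)$. The duration and cost of the loop are
$$\Theta[u]=\int_0^L(1+\alpha)\,ds,\qquad J[u]=\tfrac12\int_0^L|u|^2(1+\alpha)\,ds .$$

*Step 2: confinement.* Suppose that the loop $\ell_{t_*}$ of an admissible history winds once around the tube, with $\|w\|_\infty<w_1$. The loops $\ell_t$ vary continuously with $t$. As long as they remain in the tube, (15) gives $\|w\|_\infty\le C\sqrt\delta<w_1/2$. So they never leave it, and the limiting closed extremal $(q,\psi)$ also lies in it. Let $\bar u$ be its input and $E$ its value of $H$. Then $\|\bar u\|_\infty+|E|\le C\sqrt\delta$.

*Step 3: convexity.* Put $I=J+E\Theta$. Keeping the function $\psi(s)$ of the extremal fixed, we can write, for any loop,
$$I=\int_0^L\Big\{\big[\tfrac12|u|^2+E-\psi\cdot(f(x)+Bu)\big]t'+\psi\cdot x'\Big\}ds .$$
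At the extremal, the variations with respect to $u$, $x$ and $t'$ vanish, because of $\bar u=B^{\top}\psi$, (2) and $H=E$ respectively. So $DI[\bar u]=0$.

Direct differentiation of $J+E\Theta$ gives
$$DI\,v=\int(1+\alpha)\,u\cdot v+\big(\tfrac12|u|^2+E\big)D\alpha\,v,\tag{16}$$
$$D^2I(v,v)=\int(1+\alpha)|v|^2+2(u\cdot v)D\alpha\,v+\big(\tfrac12|u|^2+E\big)D^2\alpha(v,v).$$
By (15), the second expression is at least $\frac12\|v\|_2^2$ throughout the ball $\|u\|_\infty<u_1$, once $u_1$ and $\delta_0$ are small. Hence
$$I[u]-I[\bar u]\ge\tfrac14\|u-\bar u\|_2^2 .\tag{17}$$
So $q$ is the unique cheapest loop of duration $P$ in this family, up to a time shift. It depends only on $p$, $L$ and $P$, and we call it $q_p$.

For $Y$ near $\Gamma$, the bridges through $Y$ form such a loop, with input $u$ and cost $A(Y)$. By (15) and the equation for $w'$, its functions $w(s)$ and $t(s)-t(0)$ differ uniformly from those of $q_p$ by at most $C_T\|u-\bar u\|_2$. Thus $\operatorname{dist}(Y,\Gamma)\le C_T\|u-\bar u\|_2$, and (17) gives (14).

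*Step 4: size of the input.* Setting (16) to zero and using (15) with $j=1$, we get by duality
$$\|\bar u\|_\infty\le C\big(\|\bar u\|_\infty^2+|E|\big),$$
hence $\|\bar u\|_\infty\le C|E|$. By (3),
$$E^2\le C|\psi(t)|^2\le C\int_t^{t+\tau}|\bar u|^2 .$$
Integration over a period gives $E^2P\le CJ[\bar u]$. Finally, (17) with $u=0$ gives $J[\bar u]\le E(L-P)$. Together with (15), these yield
$$\|\bar u\|_\infty+\|w[\bar u]\|_\infty\le C|L-P|/P .\tag{18}$$

*Step 5: conclusion.* For (a), join the nodes $y_i=p(i\sigma L/P)$ by bridges. Each mismatch is at most $C|L-P|/P$. The loop therefore lies in the tube and costs at most $C(L-P)^2/P$, which is less than $\delta$ if $c$ is small. Its first $N$ bridges form an admissible history. Steps 2–4 and Lemma 3 give (a).

For (b), the point $y=x(t_*-T)$ satisfies $|\phi^Py-y|\le C\sqrt\delta$. Closing puts $\ell_{t_*}$ in the tube of some $p$, so the limit is $q_p$. The input of $\ell_{t_*}$ is supported on the bridge, so $\|u\|_1+\|u\|_\infty\le C\sqrt\delta$. Hence
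$$|L-P|\le\|\alpha\|_1\le C\sqrt\delta,$$
and (a) applies for $T\ge T_0$. By (18), $\|\bar u\|_\infty\le C\sqrt\delta/T$ and $\|\bar u\|_1\le C\sqrt\delta$.

Both $\ell_{t_*}$ and $q_p$ thus satisfy $\|w\|_\infty+\|\alpha\|_1\le C\sqrt\delta$. Started at the same value of $s$, they stay within $C\sqrt\delta$ of the same translate of $p$ for a whole period. This proves (b).

For (c), expansivity shows that distinct $p$ give distinct $q_p$. Their number is at least $\pi(P+\sqrt{c\delta P})-\pi(P)$, which exceeds $e^{hT}$ for large $T$. ∎

The exponent $h$ is optimal in the limit of small inputs. By (15), a $P$-periodic motion in the tube of $p$, driven by any input with $|u|\le\varepsilon$, has $|L-P|\le C\varepsilon L$. So for large $P$, no controller of small amplitude $\varepsilon$ can closely follow more than $e^{(1+C\varepsilon)hP}$ closed orbits of $\Lambda$ with period $P$.

In summary, one feedback law of arbitrarily small amplitude turns the features reported in Ref. [7] into theorems. The system locks for every long delay, the recurrence time exceeds the delay by a fixed lag, and the threshold does not depend on the delay. The endless drift is excluded, and on hyperbolic sets the recorded pattern is preserved.

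Several limits should be noted. The results concern the law (4), whose amplitude is small but whose gain need not be, and they do not cover the linear feedback of Ref. [7]. Convergence rates may deteriorate with $T$, and waiting times may grow as $\delta\to0$. Outside hyperbolic sets, the limit in Theorem 1 may be unstable, steady, or of smaller least period. For the laser model, Theorems 1(a), 1(b) and 3 apply as they stand. Theorems 1(c) and 2 apply to any mixing measure or horseshoe it possesses, but we have not proved that these exist at the stated parameters.

Ref. [7] suggested DSS as a paradigm for the consolidation of memories by replay. Theorem 2 gives that picture a precise form in a controlled flow. A single chaotic episode is recorded and converted by repetition into an attractor. The input power needed to maintain it is at most of order $T^{-2}$, and the number of storable episodes grows at the entropy rate of the free dynamics.

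---

[1] E. Ott, C. Grebogi and J. A. Yorke, Phys. Rev. Lett. **64**, 1196 (1990).

[2] K. Pyragas, Phys. Lett. A **170**, 421 (1992).

[3] W. Just, E. Reibold, H. Benner, K. Kacperski, P. Fronczak and J. Hołyst, Phys. Lett. A **254**, 158 (1999).

[4] B. Fiedler, V. Flunkert, M. Georgi, P. Hövel and E. Schöll, Phys. Rev. Lett. **98**, 114101 (2007).

[5] C. M. Postlethwaite, *Stabilisation of long-period periodic orbits using time-delayed feedback control*, arXiv:0804.2903.

[6] J. Sieber, *Generic stabilizability for time-delayed feedback control*, arXiv:1508.05671.

[7] F. T. Arecchi, R. Meucci, E. Allaria, A. Di Garbo and L. S. Tsimring, *Delayed self-synchronization in homoclinic chaos*, arXiv:nlin/0109021.

[8] S. Hayes, C. Grebogi and E. Ott, Phys. Rev. Lett. **70**, 3031 (1993); M. Suzuki and N. Sakamoto, Kybernetika **51**, 4 (2015).

[9] J. Foss, A. Longtin, B. Mensour and J. Milton, Phys. Rev. Lett. **76**, 708 (1996); S. Yanchuk and P. Perlikowski, Phys. Rev. E **79**, 046221 (2009).

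[10] V. Klinshov, L. Lücken, D. Shchapin, V. Nekorkin and S. Yanchuk, arXiv:1502.01903 and arXiv:1512.03567.

[11] W. H. Kwon and A. E. Pearson, IEEE Trans. Autom. Control **22**, 838 (1977).

[12] U. Rosolia and F. Borrelli, arXiv:1609.01387; Y. Long, L. Xie and S. Liu, arXiv:1801.02969.

[13] N. Scianca, U. Rosolia and F. Borrelli, *Learning model predictive control for periodic repetitive tasks*, arXiv:1911.07535.

[14] F. W. Wilson, Trans. Amer. Math. Soc. **139**, 413 (1969).

[15] L. P. Shilnikov, Sov. Math. Dokl. **6**, 163 (1965); Math. USSR Sb. **10**, 91 (1970).

[16] V. Hutson, Monatsh. Math. **98**, 267 (1984).

[17] T. Ushio and S. Yamamoto, Phys. Lett. A **264**, 30 (1999); B. T. Polyak, Avtomat. i Telemekh., No. 11, 99 (2005).

[18] Y. Lan and P. Cvitanović, Phys. Rev. E **69**, 016217 (2004).

[19] S. Łojasiewicz, in *Les Équations aux Dérivées Partielles* (CNRS, Paris, 1963), p. 87.

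[20] P.-A. Absil, R. Mahony and B. Andrews, SIAM J. Optim. **16**, 531 (2005).

[21] R. Bowen, Amer. J. Math. **94**, 1 (1972).

[22] W. Parry and M. Pollicott, Ann. of Math. **118**, 573 (1983).
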